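\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\CP{{\mathbb C}P^2}
\def\Out{\operatorname{Out}}
\def\Diff{\operatorname{Diff}}
\title[A generalized cork with group $\Out(F_n)$]{A generalized cork with group $\Out(F_n)$ and some irreducible 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A cork or plug of infinite order produces infinitely many smooth structures from one boundary diffeomorphism.
We show that for a non-contractible cork the cyclic group can be replaced by $\Out(F_n)$.
Its twists in one closed 4-manifold are homeomorphic and irreducible, and their diffeomorphism types correspond bijectively to the elements of $\Out(F_n)$.
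We also classify an infinite family of smooth structures with free fundamental group.
Finally, every closed oriented hyperbolic 4-manifold has infinitely many irreducible smooth structures after connected sum with one fixed simply connected manifold.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Smooth structures}
Two smooth manifolds form an {\it exotic pair} when they are homeomorphic and not diffeomorphic.
A closed simply connected exotic pair in dimension four differs by a {\it cork twist}: one removes a contractible piece and reglues it by an involution of its boundary \cite{CFHS,Mat}.
The first cork is due to Akbulut \cite{A}, and Akbulut and Yasui \cite{AY} introduced plugs and non-contractible corks.

An involution accounts for two smooth structures, while a 4-manifold may have infinitely many \cite{FS}.
For this reason Tange \cite{T1} defined corks and plugs of arbitrary order, and found a plug of infinite order whose square is a non-contractible cork.
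Contractible corks are now known for finite groups \cite{T2,AKMR}, for $\Z$ \cite{G2}, and for certain finite extensions of $\Z^m$ \cite{Mas}.
Teng \cite{Te} has found Stein examples of infinite order.
The groups in all these papers are virtually abelian.

We ask how large a group one piece can carry.
Let $F_n$ be the free group of rank $n$, and put
$$M=\#^4\CP\,\#^{20}\overline{\CP}.$$
Manifolds are smooth and oriented, and diffeomorphisms of 3-manifolds preserve orientation unless they are used for gluing.
A closed 4-manifold is {\it irreducible} if each of its smooth connected sum decompositions has a homotopy sphere as one summand.

\begin{thm}\label{main}
For each $n\ge2$ there are a closed 4-manifold $X$ and a compact submanifold $C\subset X$, homeomorphic to $(\natural^nS^1\times D^3)\#M$, with the following properties.
For a diffeomorphism $f$ of $\partial C=\#^nS^1\times S^2$, let $f_*\in\Out(F_n)$ be its action on $\pi_1$, and let $X_f$ be the result of regluing $C$ by $f$.
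\begin{enumerate}
\item Every $f$ extends to a homeomorphism of $C$.
\item $f$ extends to a diffeomorphism of $C$ if and only if $f_*=1$.
\item The manifolds $X_f$ are irreducible and homeomorphic to $X$, and $X_f$ is diffeomorphic to $X_{f'}$ if and only if $f_*=f'_*$.
\end{enumerate}
\end{thm}

Every element of $\Out(F_n)$ has the form $f_*$.
The subgroups of the groups $\Out(F_n)$ include all finite groups, all braid groups, the mapping class groups of surfaces with one boundary component, and all right-angled Artin groups \cite{KK}.
For $n\ge4$ the group $\Out(F_n)$ is not linear \cite{FP}, so no action on a finite dimensional Floer group could detect all these twists.

The proof rests on a way to record a conjugacy class of the fundamental group in a smooth structure.
To a 4-manifold $N$ and an element $u\in\pi_1(N)$ we associate a smooth manifold $N(u)$ homeomorphic to $N\#M$.
We then read $u$ off from the infinite covers of $N(u)$.
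This also gives the following.

\begin{thm}\label{free}
Let $N=\#^nS^1\times S^3$ with $n\ge2$, and let $u,v\in F_n$ be nontrivial elements that are not proper powers.
\begin{enumerate}
\item $N(u)$ and $N(v)$ are diffeomorphic if and only if an automorphism of $F_n$ sends $u$ to $v^{\pm1}$.
\item $N(u)$ is irreducible if and only if $u$ lies in no proper free factor.
\end{enumerate}
In particular $(\#^nS^1\times S^3)\#M$ has infinitely many irreducible smooth structures.
\end{thm}

These irreducible manifolds have $b^+=4$, $\chi=26-2n$ and $2\chi+3\sigma=4-4n$.

\begin{thm}\label{hyp}
For every closed oriented hyperbolic 4-manifold $N$, the topological manifold $N\#M$ has infinitely many irreducible smooth structures.
\end{thm}

\subsection{Cork and plug with group $G$}
We use the weakly equivariant form of the definitions, as in \cite{AKMR}.

\begin{defi}
Let $C$ be a compact 4-manifold and $G$ a subgroup of $\pi_0\Diff^+(\partial C)$.
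We call $C$ a {\it generalized cork with group $G$} if every element of $G$ extends to a homeomorphism of $C$ and only the identity extends to a diffeomorphism.
We call $C$ a {\it plug with group $G$} if only the identity extends to a homeomorphism.
An embedding $C\subset X$ is {\it effective} if the manifolds obtained by regluing $C$ by the elements of $G$ are pairwise non-diffeomorphic.
\end{defi}

Our results fall short of the contractible case: we do not know a contractible cork whose group contains $F_2$.
Our closed manifolds are not simply connected.
We have also dropped the Stein condition of \cite{AY,T1}.
For the boundary in Theorem~\ref{main} this is unavoidable, because its only Stein filling is $\natural^nS^1\times D^3$ \cite{E}, over which every diffeomorphism extends \cite{LP}.

\subsection{Related work}
The building block $Z$ below is an instance of Gompf's construction \cite{G1}.
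Sums along circles are a standard operation; compare \cite{BS}.
Applying an adjunction inequality to compact pieces of an infinite cover is an idea found in \cite{G3,DHHRS}.
Levine, Lidman and Piccirillo \cite{LLP} distinguish closed manifolds with $b_1>0$ by the Floer homology of non-separating hypersurfaces.
Failures of smooth splitting along free products go back to \cite{KLT}.
Lemma~\ref{words} is an explicit form of a generic property studied in \cite{KSS}.

\section{A generalized cork $C$ with group $\Out(F_n)$}
We often use the fact that homotopic embeddings of a compact 1-manifold in a 4-manifold, fixed on the boundary, are ambiently isotopic.
We write $\nu$ for a tubular neighborhood.

\subsection{A manifold $Z$ with fundamental group $\Z$}
Give $T^4=(\R/\Z)^4$ the coordinates $(t,x,y,z)$ and the symplectic form
$$\omega=dx\wedge(dy+dz)+dt\wedge dy.$$
The tori
$$R_1=\{t=\tfrac13,\ z=0\},\qquad R_2=\{t=\tfrac23,\ y=0\}$$
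are disjoint and symplectic, with trivial normal bundles.
The orientation-preserving involution $\iota(t,x,y,z)=(-t,x,z,y)$ exchanges them.
Let $Z$ be the symplectic sum \cite{G1} of $T^4$ with two copies of the rational elliptic surface $E(1)$, identifying each $R_i$ with a regular fiber.
We take the two gluing maps to correspond under $\iota$, so that $\iota$ extends to $Z$.

The complement of a fiber in $E(1)$ is simply connected.
Hence $\pi_1(Z)=\pi_1(T^4)/\langle x,y,z\rangle=\Z$, generated by the circle
$$\theta=\{x=0,\ y=z=\tfrac14\}.$$
Put $Q=Z-\operatorname{int}\nu\theta$.
Then $\partial Q=S^1\times S^2$, and $\pi_1(\partial Q)\to\pi_1(Q)$ is an isomorphism.
We write $\tilde Z$ and $\tilde Q$ for the universal covers, and $Z_l$ for the $l$-fold cyclic cover of $Z$.

\begin{lem}\label{Zl}
The manifold $Z_l$ is irreducible, and it contains no embedded torus of positive self-intersection.
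\end{lem}
\begin{proof}
The manifold $Z_l$ is a symplectic sum of a 4-torus with $2l$ copies of $E(1)$.
It has $\pi_1=\Z$, $\chi=24l$ and $\sigma=-16l$, so $b^+=4l$.

A symplectic 4-manifold with $b^+>1$ has a Seiberg--Witten basic class \cite{Ta}.
The adjunction inequality \cite{KM1,MST} then gives $\Sigma\cdot\Sigma\le2g-2$ for an embedded surface $\Sigma$ of genus $g\ge1$ with $\Sigma\cdot\Sigma>0$.
This excludes tori of positive square.

By \cite{U}, a symplectic sum along surfaces of positive genus is minimal if neither complement contains a symplectic $(-1)$-sphere and neither summand is an $S^2$-bundle.
The 4-torus is minimal.
Every symplectic $(-1)$-sphere in $E(1)$ meets the fiber, since the fiber is dual to $c_1$.
By induction $Z_l$ is minimal.
A minimal symplectic 4-manifold with residually finite fundamental group is irreducible \cite{HK}.
\end{proof}

\begin{lem}\label{Q}
\begin{enumerate}
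\item Every diffeomorphism of $\partial Q$ extends to a diffeomorphism of $Q$.
\item There is a homeomorphism $Q\to(S^1\times D^3)\#M$ which is smooth near the boundary.
\item There is a framed circle $c\subset\operatorname{int}Q$ generating $\pi_1(Q)$ such that the result of surgery on $c$ contains a torus of self-intersection $2$.
\end{enumerate}
\end{lem}
\begin{proof}
The torus $\{x=y=\frac12\}$ meets $R_1$ once and misses $R_2$.
Joined to a section of $E(1)$, it gives a surface of square $-1$ in $Z$.
So the intersection form of $Z$ is odd.

(1) By \cite{Gl}, the group $\pi_0\Diff^+(S^1\times S^2)$ is generated by the map reversing both factors and by the twist coming from $\pi_1(SO(3))$.
The first is the restriction of $\iota$.

For the second, note that $\pi_2(Z)\to H_2(Z)$ is onto, because $H_2(\Z)=0$.
So some map $S^2\to Z$ has nonzero $w_2$.
Adding it to the constant homotopy of $\theta$ gives a homotopy from $\theta$ to itself whose trace $T^2\to Z$ has nonzero $w_2$.
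Perturb this homotopy to an isotopy.
The normal bundles of the moving circle form an $\R^3$-bundle over $T^2$ with $w_2\ne0$, so the isotopy changes the framing of $\theta$.
Isotopy extension gives a diffeomorphism of $Z$ that preserves $\nu\theta$ and restricts to the twist on $\partial Q$.

(2) A closed oriented 4-manifold with $\pi_1=\Z$ and $b_2-|\sigma|\ge6$ is homeomorphic to the connected sum of $S^1\times S^3$ and a simply connected manifold \cite{HT}.
Here $b_2=24$, $\sigma=-16$, the form is odd and the Kirby--Siebenmann invariant is zero.
By \cite{F} there is a homeomorphism $h:Z\to(S^1\times S^3)\#M$.

A homeomorphism of smooth 4-manifolds can be smoothed by an isotopy on 0- and 1-handles \cite[Theorem 2.2.2]{Qu}.
So we may assume that $h$ is smooth near $\theta$.
The circle $h(\theta)$ generates $\pi_1$, so after a smooth isotopy $h(\nu\theta)$ is the standard neighborhood of $S^1\times\{\text{pt}\}$.
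Now restrict $h$ to $Q$.

(3) The tori $T=\{y=z=\frac12\}$ and $T^*=\{t=x=\frac12\}$ miss $R_1$, $R_2$ and $\theta$, so they lie in $Q$.
They have square zero and meet in one point.
Let $c=T\cap\{x=0\}$ with the coordinate framing; it misses $T^*$.

Surgery on $c$ caps the two boundary circles of $T-\nu c$ with disks and turns $T$ into a sphere $S$.
The same happens to a parallel copy of $T$, disjointly from $S$, so $S\cdot S=0$.
Orient $S$ so that $S\cdot T^*=1$ and resolve the intersection point.
The result is a torus of square $2$.
\end{proof}

\subsection{The manifolds $N(u_1,\dots,u_r)$}
\begin{defi}
Let $N$ be a compact connected 4-manifold and $u_1,\dots,u_r\in\pi_1(N)$.
Choose disjoint circles $\gamma_i$ in the interior of $N$ representing their conjugacy classes, and set
$$N(u_1,\dots,u_r)=\Bigl[N-\bigcup_i\operatorname{int}\nu\gamma_i\Bigr]\cup\bigcup_iQ,$$
gluing one copy of $Q$ to each $\partial\nu\gamma_i$ compatibly with orientations.
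\end{defi}

By Lemma~\ref{Q}(1) the gluing maps do not matter, and we take them to be the identity on $S^1$ times a reflection of $S^2$.
By van Kampen's theorem the common piece $N-\bigcup\operatorname{int}\nu\gamma_i$ identifies $\pi_1(N(u_1,\dots,u_r))$ with $\pi_1(N)$.

\begin{lem}\label{nat}
\begin{enumerate}
\item $N(u_1,\dots,u_r)$ is homeomorphic to $N\#^rM$ by a homeomorphism that is the identity on $\partial N$.
\item Let $\Phi:N\to N'$ be an orientation-preserving diffeomorphism such that each $\Phi_*u_i$ is conjugate to $v_i^{\pm1}$.
Then there is a diffeomorphism $N(u_1,\dots,u_r)\to N'(v_1,\dots,v_r)$ equal to $\Phi$ on the boundary.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Lemma~\ref{Q}(2), since every diffeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$.
For (2), isotope $\Phi$ relative to the boundary so that it matches the neighborhoods of the two sets of circles.
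Then extend it over the copies of $Q$ by Lemma~\ref{Q}(1).
\end{proof}

\subsection{Recovering $u_i$ from the smooth structure}
Let $\tilde Q=\tilde Z-(\R\times\operatorname{int}D^3)$, where $\R\times D^3$ covers $\nu\theta$.
The next lemma is the main step.
It handles any number of copies of $\tilde Q$ at once, although connected sums of closed symplectic manifolds have vanishing Seiberg--Witten invariants when $b^+>0$ on both sides.

\begin{lem}\label{embed}
Let $U$ be a 4-manifold without boundary in which every compact set has a neighborhood that embeds in $S^4$.
Let $U^*$ be obtained from $U$ by replacing each member of a locally finite family of disjoint, properly embedded tubes $\R\times D^3$ by a copy of $\tilde Q$, glued by the identity on $\R$ times a reflection of $S^2$.
\begin{enumerate}
\item $U^*$ contains no embedded torus of positive self-intersection.
\item If $B$ is a closed simply connected 4-manifold and $B-\operatorname{int}D^4$ embeds in $U^*$, then $B$ is a homotopy sphere.
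\end{enumerate}
\end{lem}
\begin{proof}
Let $K\subset U^*$ be an embedded torus or an embedded copy of $B-\operatorname{int}D^4$.
By Lemma~\ref{Zl} it suffices to embed a neighborhood of $K$ in some $Z_l$, preserving orientation.

{\it Step 1: embedding in a connected sum.}
For a positive integer $m$, let $V\subset\tilde Z$ be the part between the 3-tori $t=-m$ and $t=m$.
It contains the tube $I\times D^3$, where $I=[-m,m]$.

The set $K$ meets finitely many copies of $\tilde Q$, say $k$.
If $k=0$, a neighborhood of $K$ embeds in $S^4$, hence in a ball in $Z$, and we are done.
Otherwise choose $m$ so that $K$ meets each of these copies strictly between the levels $\pm m$.
Consider the compact subset of $U$ consisting of the part of $K$ outside the interiors of the copies of $\tilde Q$, together with the $k$ balls $I\times D^3$.
Embed a neighborhood of it in $S^4$, preserving orientation.
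Then a neighborhood of $K$ embeds in
$$\hat V=\Bigl[S^4-\bigcup_{j=1}^k\operatorname{int}(I\times D^3)_j\Bigr]\cup\bigcup_{j=1}^k\bigl[V-(I\times\operatorname{int}D^3)\bigr],$$
where the gluings are along the cylinders $I\times S^2$.

The manifold $\hat V$ is the interior connected sum $\#^kV$.
Indeed, one can form the connected sum of $V$ with another manifold by removing the middle third of the tube $I\times D^3$.
The two outer thirds are then absorbed as collars on the other summand, and the description above results.

{\it Step 2: passing to a boundary sum.}
Let $V^\natural$ be the boundary sum of $k$ copies of $V$, formed by joining the top of each copy to the bottom of the next with a 1-handle.
Attaching $k-1$ three-handles to $V^\natural$ along the connected sum spheres in its boundary gives $\#^kV$.
So $V^\natural$ is the exterior of $k-1$ proper arcs in $\hat V$, the cocores of these handles.

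We can make $K$ disjoint from these arcs by an isotopy.
For a torus this is general position.
For $K=B-\operatorname{int}D^4$, simple connectivity lets us homotope, and hence isotope, the arcs out of $K$.
Thus a neighborhood of $K$ embeds in $V^\natural$.

{\it Step 3: embedding in $Z_l$.}
Take $l=k(2m+1)$.
Around $Z_l$ there are $k$ disjoint consecutive copies of $V$, separated by single fundamental domains.
Join each copy except the last to the next one by the part of the tube around the lift of $\theta$ that lies between them.
The union is $V^\natural$.
\end{proof}

For a closed 4-manifold $X$ and $g\in\pi_1(X)$, let $X_{\langle g\rangle}$ be the cover with fundamental group $\langle g\rangle$.

\begin{defi}
An element $g\in\pi_1(X)$ of infinite order is {\it soft} if surgery on some framed circle generating $\pi_1(X_{\langle g\rangle})$ yields a manifold that contains an embedded torus of positive self-intersection.
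\end{defi}

Softness depends only on the conjugacy class, and orientation-preserving diffeomorphisms preserve it.
We call $g$ and $h$ {\it commensurable} if a nonzero power of $g$ is conjugate to a nonzero power of $h$.

\begin{prop}\label{soft}
Let $N$ be $\#^nS^1\times S^3$ or a closed hyperbolic 4-manifold.
Let $u_1,\dots,u_r\in\pi_1(N)$ be nontrivial, and put $X=N(u_1,\dots,u_r)$.
\begin{enumerate}
\item Each $u_i$ is soft in $X$.
\item Each soft element of $X$ is commensurable with some $u_i$.
\item The universal cover $\tilde X$ satisfies the conclusions of Lemma~\ref{embed}.
\end{enumerate}
\end{prop}
\begin{proof}
The group $\pi_1(N)$ is torsion free.
The cover $X_{\langle g\rangle}$ is obtained from $N_{\langle g\rangle}$ by replacing the neighborhood of each component of the preimage of $\bigcup\gamma_i$ by the corresponding cover of $Q$.
A component over $\gamma_i$ is a circle only if $g$ is commensurable with $u_i$.
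Otherwise it is a line, and the cover of $Q$ is $\tilde Q$.

(1) For $g=u_i$ one component covers $\gamma_i$ with degree one.
So $X_{\langle u_i\rangle}$ contains a copy of $Q$ that carries its fundamental group.
Apply Lemma~\ref{Q}(3).

(2) We first describe $N_{\langle g\rangle}$ for $g\neq1$.
If $N$ is hyperbolic, it is $S^1\times\R^3$.
If $N=\#^nS^1\times S^3$, it is a union of punctured 4-spheres glued along a graph with exactly one cycle.
It is then exhausted by copies of $S^1\times S^3$ with finitely many balls removed.
In both cases any compact set lies in a piece that carries the fundamental group and embeds in $S^1\times S^3$ inducing an isomorphism on $\pi_1$.

Surgery on a generating circle of $S^1\times S^3$ gives $S^4$ with either framing.
Therefore, if $U$ is obtained from $N_{\langle g\rangle}$ by surgery on a generating circle, every compact subset of $U$ has a neighborhood that embeds in $S^4$.

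Now suppose that $g$ is commensurable with no $u_i$, so that all the components above are lines.
Any generating circle in $X_{\langle g\rangle}$ is isotopic to one that misses the copies of $\tilde Q$.
Surgery on it gives a manifold of the form $U^*$.
By Lemma~\ref{embed}(1), $g$ is not soft.

(3) The cover $\tilde N$ is $\R^4$ or a tree of punctured 4-spheres, and all lifts of the $\gamma_i$ are lines.
So $\tilde X=U^*$ with $U=\tilde N$.
\end{proof}

These manifolds $X$ have signature $-16r\ne0$.
Thus every diffeomorphism between two of them preserves orientation, and so preserves softness.

\subsection{Words without symmetry}
Write $\sim$ for conjugacy in $F_n=\langle x_1,\dots,x_n\rangle$, where $n\ge2$.

\begin{lem}\label{words}
There are infinitely many elements $w_m\in F_n$ with the following properties.
\begin{enumerate}
\item $w_m$ is not a proper power.
\item An automorphism $\alpha$ with $\alpha(w_m)\sim w_m^{\pm1}$ is inner.
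\item If $m\ne m'$, no automorphism sends $w_m$ to a conjugate of $w_{m'}^{\pm1}$.
\item $w_m$ lies in no proper free factor.
\end{enumerate}
\end{lem}
\begin{proof}
We use Whitehead's theory \cite[Chapter I.4]{LS}, writing $|w|$ for cyclically reduced length.
The Whitehead graph of a cyclic word has the $2n$ letters as vertices, and one edge from $a$ to $b^{-1}$ for each cyclic subword $ab$.
A Whitehead automorphism is either a signed permutation of the generators or an automorphism $(A,a)$, where $A$ is a set of letters containing $a$ but not $a^{-1}$.
The automorphism $(A,a)$ is inner when $|A|$ is $1$ or $2n-1$.
In general it changes $|w|$ by
$$\#\{\text{edges leaving }A\}-\deg(a).$$
Whitehead's theorem says that if $|\alpha(w)|\le|w|$, then $\alpha$ is a product of Whitehead automorphisms along which the length never exceeds $|w|$.

Consider the directed graph on the letters with an arrow $a\to b$ whenever $b\ne a^{-1}$.
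It is connected and balanced.
An Euler circuit gives a cyclically reduced word $e$, starting with $x_1$, in which each reduced two-letter word occurs cyclically exactly once.
The word $e$ is zero in the abelianization, and its Whitehead graph is the complete graph with doubled edges.
For $2\le|A|\le2n-2$, the automorphism $(A,a)$ therefore increases $|e|$ by
$$2|A|(2n-|A|)-2(2n-1)\ge2.$$

Put
$$w_m=e^m\,(x_1x_2^2\cdots x_n^n)\,(x_1x_2x_1^{-1}x_2^{-1}).$$
Each factor is cyclically reduced and starts with $x_1$, so the counts of cyclic two-letter subwords add.
From now on take $m$ so large that every non-inner $(A,a)$ strictly increases $|w_m|$.
This property is preserved by signed permutations.
By Whitehead's theorem, any $\alpha$ with $|\alpha(w_m)|\le|w_m|$ is a signed permutation up to an inner automorphism.
In particular $|w_m|$ is the least length in the orbit of $w_m$, which proves (3).

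The abelianization of $w_m$ is the primitive vector $(1,2,\dots,n)$, which proves (1).

In (2) we may assume that $\alpha$ is a signed permutation.
It sends $(1,2,\dots,n)$ to plus or minus itself.
So either $\alpha$ is the identity, or it inverts every generator and $\alpha(w_m)\sim w_m^{-1}$.
In the second case the cyclic word $w_m$ would be equal to its reverse.
But $x_1x_2$ occurs in it $m+2$ times, and $x_2x_1$ at most $m+1$ times.
This proves (2).

An element of a proper free factor is fixed by a non-inner automorphism, namely the inversion of a basis element outside that factor.
So (2) implies (4).
\end{proof}

\subsection{Exotic manifolds from twisting $C$}
Let $H=\natural^nS^1\times D^3$ and $N=H\cup(-H)=\#^nS^1\times S^3$.
The fundamental groups of $\partial H$, $H$ and $N$ are all identified with $F_n$.
Take two different words $u,v$ from Lemma~\ref{words}, and define
$$C=H(u),\qquad C'=(-H)(v),\qquad X_f=C\cup_fC',\qquad X=X_{\rm id}.$$
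Here $p\in\partial C$ is glued to $f(p)\in\partial C'$.

Every diffeomorphism $f$ of $\partial H$ extends to a diffeomorphism $\Phi$ of $H$ \cite{LP}.
The map $\Phi\cup\mathrm{id}:H\cup_f(-H)\to N$ and Lemma~\ref{nat}(2) give
\begin{equation}\label{Xf}
X_f\cong N(f_*u,v).
\end{equation}

\begin{prop}\label{distinct}
If $X_f$ and $X_{f'}$ are diffeomorphic, then $f_*=f'_*$ in $\Out(F_n)$.
\end{prop}
\begin{proof}
By (\ref{Xf}) there is a diffeomorphism $N(f_*u,v)\to N(f'_*u,v)$.
Let $\alpha$ be the induced automorphism of $F_n$.
By Proposition~\ref{soft}, each of $\alpha(v)$ and $\alpha(f_*u)$ is commensurable with $f'_*u$ or with $v$.

In a free group, commensurable elements that are not proper powers are conjugate up to inversion.
Lemma~\ref{words}(3) therefore forces
$$\alpha(v)\sim v^{\pm1},\qquad\alpha(f_*u)\sim(f'_*u)^{\pm1}.$$
By Lemma~\ref{words}(2), the first relation shows that $\alpha$ is inner.
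The second then shows that $(f'_*)^{-1}f_*$ is inner.
\end{proof}

\subsection{Extendability of boundary diffeomorphisms}
\begin{prop}\label{extend}
Every diffeomorphism $f$ of $\partial C$ extends to a homeomorphism of $C$.
It extends to a diffeomorphism of $C$ if and only if $f_*=1$.
\end{prop}
\begin{proof}
Extend $f$ to a diffeomorphism $\Phi$ of $H$, and isotope $\Phi$ in the interior so that it fixes a ball.
Then $f$ extends over $H\#M$, which is homeomorphic to $C$ relative to the boundary by Lemma~\ref{nat}(1).

If $f_*=1$, then $\Phi_*u\sim u$, and Lemma~\ref{nat}(2) extends $f$ smoothly over $C$.
Conversely, a smooth extension gives $X_f\cong X$, so $f_*=1$ by Proposition~\ref{distinct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{nat}(1) gives the homeomorphism type of $C$, and Proposition~\ref{extend} gives (1) and (2).
By (1), all $X_f$ are homeomorphic.
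By (2), $f_*=f'_*$ implies $X_f\cong X_{f'}$, and the converse is Proposition~\ref{distinct}.
Irreducibility follows from (\ref{Xf}), Lemma~\ref{words}(4) and Proposition~\ref{irr} below.
\end{proof}

\begin{cor}\label{groups}
Every subgroup $G$ of $\Out(F_n)$, $n\ge2$, is the group of a generalized cork and of a plug, each with an effective embedding in a closed 4-manifold all of whose twists are homeomorphic.
\end{cor}
\begin{proof}
The surjection $\pi_0\Diff^+(\partial C)\to\Out(F_n)$ splits \cite{BBP}.
So Theorem~\ref{main} makes $C$ a generalized cork with group $G$, effectively embedded in $X$.

Let $P$ be $C$ with an open neighborhood of a circle representing $u$ removed.
Let $G$ act by the identity on the new boundary component.
The twists of $X$ along $P$ are again the manifolds $X_f$.
If $f$ extends to a homeomorphism of $P$, then $f_*u\sim u$, so $f_*=1$ by Lemma~\ref{words}(2).
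\end{proof}

Tange \cite{T1} asked for a plug of infinite order no nonzero power of which extends topologically, and for plugs of finite order $p\ge3$.
If one allows non-Stein pieces and disconnected boundary, $P$ supplies both.
For the first take any $f$ with $f_*$ of infinite order.
For the second take $n=p$ and a rotation of order $p$ permuting the 1-handles of $H$.

The following remain open.

\begin{que}
Is there a contractible cork whose group is $F_2$?
\end{que}

\begin{que}
Is there a plug with a non-linear group that embeds effectively in a closed simply connected 4-manifold?
\end{que}

\section{Some irreducible manifolds}
We first give a criterion for irreducibility.

\begin{prop}\label{irr}
Let $X=N(u_1,\dots,u_r)$ be as in Proposition~\ref{soft}.
Suppose that some $u_i$ is not conjugate into a factor of any nontrivial free product decomposition of $\pi_1(N)$.
Then $X$ is irreducible.
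\end{prop}
\begin{proof}
Suppose that $X=A\#B$.
If $B$ is simply connected, then $B-\operatorname{int}D^4$ lifts to $\tilde X$, and $B$ is a homotopy sphere by Proposition~\ref{soft}(3).
The same applies to $A$.

It remains to exclude the case where both fundamental groups are nontrivial.
Then $u_i$ fixes no vertex of the Bass--Serre tree of $\pi_1(A)*\pi_1(B)$.
So it translates along an axis, and $\langle u_i\rangle$ acts freely on the tree.
Consequently $X_{\langle u_i\rangle}$ is a union of punctured universal covers of $A$ and $B$, glued along a graph with exactly one cycle.

An edge of that cycle gives a non-separating 3-sphere in $X_{\langle u_i\rangle}$ with simply connected complement.
Hence
$$X_{\langle u_i\rangle}=X'\#(S^1\times S^3),$$
where $X'$ is simply connected and $X'$ minus two balls embeds in $\tilde X$.
A generating circle is isotopic to $S^1\times\{\text{pt}\}$, so surgery on it gives $X'$ with either framing.

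Since $u_i$ is soft, $X'$ contains a torus of positive square.
We can push this torus off the two balls, and then it lies in $\tilde X$.
This contradicts Proposition~\ref{soft}(3).
\end{proof}

\subsection{Manifolds exotic to $(\#^nS^1\times S^3)\#M$}
\begin{proof}[Proof of Theorem~\ref{free}]
(1) Let $\alpha$ be the automorphism induced by a diffeomorphism $N(u)\to N(v)$.
By Proposition~\ref{soft}, $\alpha(u)$ is commensurable with $v$.
Neither is a proper power, so $\alpha(u)\sim v^{\pm1}$.
Composing $\alpha$ with an inner automorphism gives equality.

Conversely, every outer automorphism of $F_n$ is induced by an orientation-preserving diffeomorphism of $H$ \cite{LP}, hence of its double $N$.
Now apply Lemma~\ref{nat}(2).

(2) If $u$ lies in no proper free factor, Proposition~\ref{irr} applies.
Otherwise, by (1), we may assume that $u\in\langle x_1,\dots,x_{n-1}\rangle$.
Then $N(u)$ has a summand $S^1\times S^3$ and another summand with $b_2>0$, so it is reducible.

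Finally, the words $w_m$ of Lemma~\ref{words} give infinitely many irreducible, pairwise non-diffeomorphic manifolds $N(w_m)$.
All are homeomorphic to $N\#M$ by Lemma~\ref{nat}(1).
\end{proof}

\subsection{Manifolds exotic to a hyperbolic manifold summed with $M$}
\begin{proof}[Proof of Theorem~\ref{hyp}]
The group $\pi=\pi_1(N)$ has one end, so it is not a nontrivial free product.
For each $u\ne1$, the manifold $N(u)$ is therefore irreducible by Proposition~\ref{irr}.
It is homeomorphic to $N\#M$ by Lemma~\ref{nat}(1).

Commensurability classes of nontrivial elements of $\pi$ correspond to unoriented primitive closed geodesics, so there are infinitely many.
By Mostow rigidity $\Out(\pi)$ is finite, so it has infinitely many orbits on these classes.
By Proposition~\ref{soft}, the diffeomorphism type of $N(u)$ determines the orbit of the class of $u$.
Hence the manifolds $N(u)$ realize infinitely many diffeomorphism types.
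\end{proof}

\begin{que}
Can $M$ be replaced by $S^2\times S^2$ in Theorems~\ref{main} and~\ref{hyp}?
\end{que}

\begin{thebibliography}{DHHRS}
\bibitem[A]{A} S. Akbulut, {\it A fake compact contractible 4-manifold}, J. Differential Geom. 33 (1991).
\bibitem[AY]{AY} S. Akbulut and K. Yasui, {\it Corks, plugs and exotic structures}, J. G\"okova Geom. Topol. 2 (2008).
\bibitem[AKMR]{AKMR} D. Auckly, H. J. Kim, P. Melvin and D. Ruberman, {\it Equivariant corks}, Algebr. Geom. Topol. 17 (2017).
\bibitem[BS]{BS} R. \.I. Baykur and N. Sunukjian, {\it Round handles, logarithmic transforms and smooth 4-manifolds}, J. Topol. 6 (2013).
\bibitem[BBP]{BBP} T. Brendle, N. Broaddus and A. Putman, {\it The mapping class group of connect sums of $S^2\times S^1$}, Trans. Amer. Math. Soc. 376 (2023).
\bibitem[CFHS]{CFHS} C. Curtis, M. Freedman, W.-C. Hsiang and R. Stong, {\it A decomposition theorem for h-cobordant smooth simply-connected compact 4-manifolds}, Invent. Math. 123 (1996).
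\bibitem[DHHRS]{DHHRS} M. Davis, K. Hayden, J. Huang, D. Ruberman and N. Sunukjian, {\it Exotic aspherical 4-manifolds}, preprint (2024).
\bibitem[E]{E} Y. Eliashberg, {\it Filling by holomorphic discs and its applications}, London Math. Soc. Lecture Note Ser. 151 (1990).
\bibitem[FS]{FS} R. Fintushel and R. Stern, {\it Knots, links, and 4-manifolds}, Invent. Math. 134 (1998).
\bibitem[FP]{FP} E. Formanek and C. Procesi, {\it The automorphism group of a free group is not linear}, J. Algebra 149 (1992).
\bibitem[F]{F} M. Freedman, {\it The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982).
\bibitem[Gl]{Gl} H. Gluck, {\it The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. 104 (1962).
\bibitem[G1]{G1} R. Gompf, {\it A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).
\bibitem[G2]{G2} R. Gompf, {\it Infinite order corks}, Geom. Topol. 21 (2017).
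\bibitem[G3]{G3} R. Gompf, {\it Minimal genera of open 4-manifolds}, Geom. Topol. 21 (2017).
\bibitem[HT]{HT} I. Hambleton and P. Teichner, {\it A non-extended hermitian form over $\Z[\Z]$}, Manuscripta Math. 93 (1997).
\bibitem[HK]{HK} M. Hamilton and D. Kotschick, {\it Minimality and irreducibility of symplectic four-manifolds}, Int. Math. Res. Not. (2006).
\bibitem[KSS]{KSS} I. Kapovich, P. Schupp and V. Shpilrain, {\it Generic properties of Whitehead's algorithm and isomorphism rigidity of random one-relator groups}, Pacific J. Math. 223 (2006).
\bibitem[KK]{KK} S. Kim and T. Koberda, {\it Anti-trees and right-angled Artin subgroups of braid groups}, Geom. Topol. 19 (2015).
\bibitem[KLT]{KLT} M. Kreck, W. L\"uck and P. Teichner, {\it Counterexamples to the Kneser conjecture in dimension four}, Comment. Math. Helv. 70 (1995).
\bibitem[KM]{KM1} P. Kronheimer and T. Mrowka, {\it The genus of embedded surfaces in the projective plane}, Math. Res. Lett. 1 (1994).
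\bibitem[LP]{LP} F. Laudenbach and V. Po\'enaru, {\it A note on 4-dimensional handlebodies}, Bull. Soc. Math. France 100 (1972).
\bibitem[LLP]{LLP} A. Levine, T. Lidman and L. Piccirillo, {\it New constructions and invariants of closed exotic 4-manifolds}, preprint (2023).
\bibitem[LS]{LS} R. Lyndon and P. Schupp, {\it Combinatorial group theory}, Springer, 1977.
\bibitem[Mas]{Mas} H. Masuda, {\it Infinite nonabelian corks}, arXiv:1904.09541.
\bibitem[Mat]{Mat} R. Matveyev, {\it A decomposition of smooth simply-connected h-cobordant 4-manifolds}, J. Differential Geom. 44 (1996).
\bibitem[MST]{MST} J. Morgan, Z. Szab\'o and C. Taubes, {\it A product formula for the Seiberg--Witten invariants and the generalized Thom conjecture}, J. Differential Geom. 44 (1996).
\bibitem[Q]{Qu} F. Quinn, {\it Ends of maps III: dimensions 4 and 5}, J. Differential Geom. 17 (1982).
\bibitem[T1]{T1} M. Tange, {\it A plug with infinite order and some exotic 4-manifolds}, arXiv:1201.6000.
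\bibitem[T2]{T2} M. Tange, {\it Finite order corks}, Internat. J. Math. 28 (2017).
\bibitem[Ta]{Ta} C. Taubes, {\it The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994).
\bibitem[Te]{Te} Y. Teng, {\it Infinite order corks that admit Stein structures}, arXiv:2608.17462.
\bibitem[U]{U} M. Usher, {\it Minimality and symplectic sums}, Int. Math. Res. Not. (2006).
\end{thebibliography}
\end{document}
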